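\documentclass[a4paper,10pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{a4wide}
\usepackage{amsmath,amssymb,amsthm,mathtools,esint}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\BMO}{\mathrm{BMO}}
\newcommand{\BLO}{\mathrm{BLO}}
\newcommand{\FW}{\mathrm{FW}}
\DeclareMathOperator*{\essinf}{ess\,inf}

\newtheorem{theorem}[equation]{Theorem}
\newtheorem*{theorem*}{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{corollary}[equation]{Corollary}
\theoremstyle{definition}
\newtheorem{defin}[equation]{Definition}
\newtheorem{remark}[equation]{Remark}
\numberwithin{equation}{section}

\title[Factorization and extrapolation without doubling]{Failure of factorization, extrapolation and the Fujii--Wilson condition for non-doubling measures}
\author{Claude}
\date{Autonomous unpublished manuscript}

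\begin{document}

\begin{abstract}
Muckenhoupt weights with respect to a non-doubling measure on $\R^n$ are known to satisfy reverse H\"older inequalities and weighted Calder\'on--Zygmund estimates. We show that their structure theory does not survive the loss of doubling. For every $n\ge2$ we construct a measure with a positive Schwartz density for which Jones factorization, Rubio de Francia extrapolation, the Coifman--Rochberg decomposition and the Garnett--Jones theorem all fail, both over cubes and over rectangles. The same measure has strong $A_p$ weights with constant arbitrarily close to $1$ and with infinite strong Fujii--Wilson constant. This answers a question of Luque, P\'erez and Rela.
\end{abstract}

\maketitle

\section{Introduction}

For the Lebesgue measure, the structure of the Muckenhoupt classes is completely understood. Every $A_p$ weight has the form $w_1w_2^{1-p}$ with $w_1,w_2\in A_1$ \cite{Jones}, weighted estimates extrapolate from one exponent to all others \cite{RdF}, and $A_\infty$ is characterized by the maximal function condition of Fujii and Wilson \cite{Fujii,Wilson}. Closely related are the decomposition $\BMO=\BLO-\BLO$ \cite{CR} and the formula for the distance from a $\BMO$ function to $L^\infty$ \cite{GJ}.

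A large part of weighted theory needs no doubling of the underlying measure. Mateu, Mattila, Nicolau and Orobitg \cite{MMNO} proved the John--Nirenberg inequality without it, and Orobitg and P\'erez obtained the following result (see Section \ref{sec:setup} for the definitions).

\begin{theorem*}[\cite{OP}]
Let $\mu$ be a Radon measure on $\R^n$ that vanishes on the hyperplanes orthogonal to the coordinate axes, and let $w\in A_p(\mu)$, $1<p<\infty$. Then $w$ satisfies a reverse H\"older inequality, and the centred maximal operator is bounded on $L^p(w\,d\mu)$. If also $\mu(B(x,r))\le Cr^d$, then every $d$-dimensional Calder\'on--Zygmund operator that is bounded on $L^2(\mu)$ is bounded on $L^p(w\,d\mu)$.
\end{theorem*}

Luque, P\'erez and Rela \cite{LPR} extended the reverse H\"older inequality to the strong classes $A_p^*(\mu)$, which are defined with rectangles. Three questions remain:
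\begin{enumerate}
\item[1)] Does every $A_p(\mu)$ weight factor into $A_1(\mu)$ weights, and do the corresponding theorems on $\BMO(\mu)$ hold?
\item[2)] Do estimates with $A_p(\mu)$ weights extrapolate?
\item[3)] Is the strong Fujii--Wilson constant of a weight controlled by its strong exponential $A_\infty$ constant?
\end{enumerate}
Question 3 is posed in \cite[Section 4.2]{LPR}. For the first two, the general theorems \cite{Jawerth,CMP} assume weighted bounds for the non-centred maximal operator, and to our knowledge the case of a general measure has not been decided. On the line the answers are positive, since the distribution function turns a non-atomic measure into the Lebesgue measure on an interval. We show that they are negative in every other dimension.

\begin{theorem}\label{thm:main}
Let $n\ge2$. There exist a measure $\mu$ on $\R^n$ with a strictly positive Schwartz density and a continuous function $f\ge0$ with the following properties.
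\begin{enumerate}
\item[a)] $e^{sf}\in A_p^*(\mu)$ for all $s\in\R$ and $1<p<\infty$.
\item[b)] $\|f-(g_1-g_2)\|_{\BMO}\ge\frac1{20}$ for all $g_1,g_2\in\BLO(\mu)$.
\item[c)] For every $1<q<\infty$ there is a positive linear operator $T$ such that
\[
\|T\|_{L^q(w\,d\mu)\to L^q(w\,d\mu)}\le3[w]_{A_q}^{1/q}\qquad\text{for all }w\in A_q(\mu),
\]
but $T$ is unbounded on $L^p(\mu)$ for every $p\in(1,\infty)\setminus\{q\}$.
\item[d)] $[e^{sf}]^*_{\FW}=\infty$ for every $s>0$. If $n\ge3$, then also $[e^{sf}]_{\FW}=\infty$.
\end{enumerate}
\end{theorem}

This measure has full support and satisfies $\mu(B(x,r))\le Cr^d$ for all $0<d\le n$, so all the positive results above apply to it. Parts a) and b) rule out factorization and the two theorems on $\BMO$; see Corollary \ref{cor:fact}. We build two kinds of finite point configurations in Section \ref{sec:conf} and turn them into $\mu$ and $f$ in Section \ref{sec:measure}. Part a) is proved in Section \ref{sec:Ap}, parts b) and c) in Section \ref{sec:fact} and part d) in Section \ref{sec:FW}.

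It is classical that the non-centred maximal operator of a non-doubling measure can misbehave, because one small mass can dominate the averages over many different sets (see e.g.\ \cite{Sjogren}). The difficulty is to use this effect while keeping the $A_p$ condition on \emph{all} rectangles. A rectangle can be moved continuously, so every transition between two values of the weight has to be gradual. We replace points by small cubes on which $f$ depends on the product of the distances to the faces. A rectangle that cuts off a corner of such a cube then sees a value of $f$ that is essentially determined by the mass it has cut off. This reduces the $A_p^*$ condition to a combinatorial condition on the points. For part d) we meet that condition with the help of the units of $\Z[\sqrt2]$.

The definitions of $A_\infty$ are known to diverge for specially designed bases of sets \cite{DMO,Kosz}. In a doubling metric space, Anderson, Hyt\"onen and Tapiola \cite[Section 7]{AHT} showed that the Fujii--Wilson condition does not imply a reverse H\"older inequality, and part d) disproves the opposite implication in our setting. Two devices of their example appear here as well: a sequence of separated pieces with a degenerating parameter, and squares that narrowly avoid a heavy part of the space. The weights for non-homogeneous Calder\'on--Zygmund operators form a larger class than $A_p(\mu)$. That class was characterized by Tolsa \cite{Tolsa}, and we do not consider it.

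\section{Set-up and notation}\label{sec:setup}

We fix $n\ge2$. Cubes $Q$ and rectangles $R$ are compact, have non-empty interior and have sides parallel to the axes. If $x_i<y_i$ for all $i$, then $[x,y]$ is the rectangle with \emph{lowest vertex} $x$ and \emph{highest vertex} $y$. A set is in \emph{general position} if any two of its points differ in every coordinate. We write $\varphi(X)\coloneqq\int_X\varphi\,d\mu$ and $\varphi_X\coloneqq\varphi(X)/\mu(X)$. The letter $C$ denotes constants that depend only on $n$, and $C_s$ may also depend on $s$.

\subsection{$A_p$ and $A_\infty$ classes}

Let $M\varphi(x)\coloneqq\sup_{Q\ni x}|\varphi|_Q$. For a weight $w$ and $1<p<\infty$ we set
\begin{align*}
[w]_{A_p}&\coloneqq\sup_Q w_Q\big((w^{1-p'})_Q\big)^{p-1}, &
[w]_{A_1}&\coloneqq\sup_Q\frac{w_Q}{\essinf_Qw},\\
[w]_{\exp}&\coloneqq\sup_Q w_Q\,e^{-(\log w)_Q}, &
[w]_{\FW}&\coloneqq\sup_Q\frac1{w(Q)}\int_QM(1_Qw)\,d\mu.
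\end{align*}
The class $A_p(\mu)$ consists of the weights with $[w]_{A_p}<\infty$. A star means that cubes are replaced by rectangles throughout, also in the definition of $M$. Thus $A_p^*(\mu)\subseteq A_p(\mu)$. Jensen's inequality gives
\begin{equation}\label{eq:jensen}
[w]^*_{\exp}\le[w]^*_{A_p}\qquad\text{and}\qquad[w^\theta]^*_{A_p}\le\big([w]^*_{A_p}\big)^\theta\quad\text{for }0<\theta<1.
\end{equation}

\subsection{$\BMO$ and $\BLO$}

The space $\BMO(\mu)$ and the convex cone $\BLO(\mu)$ consist of the real locally integrable functions for which, respectively,
\[
\|b\|_{\BMO}\coloneqq\sup_Q|b-b_Q|_Q<\infty,\qquad\|g\|_{\BLO}\coloneqq\sup_Q\big(g_Q-\essinf_Qg\big)<\infty.
\]
Bounded functions belong to $\BLO(\mu)$, and so does $\log w$ for every $w\in A_1(\mu)$. Suppose that $X,X'\subseteq Q$ have positive measure and $\mu(Q)\le\lambda\mu(X)$. Directly from the definitions,
\begin{equation}\label{eq:compare}
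|b_X-b_Q|\le\lambda\|b\|_{\BMO}\qquad\text{and}\qquad g_X\le g_{X'}+\lambda\|g\|_{\BLO}.
\end{equation}
The second estimate holds however small $X'$ is.

\section{Configurations of points}\label{sec:conf}

In this section no measure is involved. The number $K$ below is a constant that depends only on $n$ and is large enough for the two constructions that follow.

\begin{defin}
A \emph{configuration of height $N$} consists of disjoint finite sets $\HH,\LL\subset\R^n$ of \emph{heavy} and \emph{light} points, with $\HH\cup\LL$ in general position, and of \emph{labels} $c\colon\HH\to[0,N]$, such that:
\begin{enumerate}
\item[(C1)] $\HH\cup\LL\subset[z_-,z_+]$ for some $z_\pm\in\HH$ with $c(z_\pm)=0$.
\item[(C2)] Suppose that a rectangle contains at most $2n$ heavy points and one of them has a positive label. Then it contains at most $K$ light points, and the labels of its heavy points differ by at most $K$.
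\end{enumerate}
\end{defin}

We construct our configurations in the plane, keeping the threshold $2n$ in (C2). We then apply a linear map $\iota\colon\R^2\to\R^n$ whose components are positive multiples of $x_1$ or of $x_2$, with both variables occurring. Such a map preserves general position and (C1). It also preserves (C2), because the preimage of a rectangle is a possibly degenerate rectangle, and a degenerate one can be enlarged without gaining points.

\subsection{A zigzag}

\begin{lemma}\label{lem:zigzag}
Let $N\ge2n+8$ be even and let $\Theta\ge1$. There is a configuration of height $N$ with $\#\LL\ge\Theta\,\#\HH$ and the following properties. Its light points are $y_0,y_N,y_*,e_1,\dots,e_J$, where $J\ge3$. Its heavy points include $z_0,\dots,z_{N+1}$, where $c(z_0)=0$ and $c(z_N)=N$.
\begin{enumerate}
\item[i)] For $0\le j\le N$ there is a cube $Q_j$ that contains $z_j$ and $z_{j+1}$ and no other points of the configuration, except possibly $y_0$ and $y_N$. The points $z_j$ and $z_{j+1}$ lie in the relative interiors of the two faces orthogonal to the first axis, with the point of even index on the lower face. For $j\in\{0,N\}$, the point $y_j$ lies in the interior of $Q_j$.
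\item[ii)] For every light point $y\ne y_*$ there is a cube $Q(y)$ that contains $y$ and $y_*$ in its interior and contains no other points of the configuration.
\end{enumerate}
\end{lemma}

\begin{proof}
The heavy points and their labels are
\[
z_j\coloneqq\begin{cases}(j,2j),&j\text{ even},\\(j+4,2j),&j\text{ odd},\end{cases}\qquad c(z_j)\coloneqq\max\{0,N-|j-N|\},\qquad-2N\le j\le2N+1.
\]
For even $j$ let $y_j\coloneqq(j+\frac92,2j+\frac12)$. Choose an integer $J\ge\Theta(4N+2)$. The light points are
\[
y_0,\qquad y_N,\qquad y_*\coloneqq(2N+\tfrac12,-3N+\tfrac12),\qquad e_i\coloneqq y_{-N}+\tfrac{i}{4J}(1,1),\quad1\le i\le J.
\]
All these points are in general position, and (C1) holds with $z_-=z_{-2N}$ and $z_+=z_{2N+1}$.

A rectangle that contains $z_i$ and $z_j$ also contains every $z_l$ with $i+4\le l\le j-4$. If it contains at most $2n$ heavy points, then $j-i\le2n+7$, and so $|c(z_i)-c(z_j)|\le2n+7$. Next, a positive label $c(z_j)$ forces $j\ge1$. A rectangle that contains such a $z_j$ and some $e_i$ contains the $N-7>2n$ points $z_l$ with $-N+5\le l\le-3$. Hence a rectangle as in (C2) contains at most three light points, and (C2) holds.

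Let $Q_j$ be the square whose vertical sides pass through $z_j$ and $z_{j+1}$ and whose centre is at height $2j+1$. Its side length is $5$ for even $j$ and $3$ for odd $j$. Its vertical projection therefore contains $[2j,2j+2]$ in its interior and lies in $(2j-2,2j+4)$. This gives i).

For even $j$, the quadrant $W_j\coloneqq\{x_1\ge j+4,\ x_2\le2j+1\}$ contains no heavy points, since the first coordinate of $z_l$ is at most $j+3$ when $l\le j$. For $j\in\{0,N\}$, let $Q(y_j)\subset W_j$ be the square of side $10N$ with upper left vertex $(j+4,2j+1)$. Let $Q(e_i)\subset W_{-N}$ be the square of side $10N$ with upper left vertex $e_i+\frac1{8J}(-1,1)$. Each square $Q(y)$ contains $y$ and $y_*$ in its interior, and every other light point lies strictly above it or strictly to its left. This gives ii).

Finally, we apply $\iota(x)\coloneqq(x_1,x_2,\dots,x_2)$ and replace each square $I\times I'$ by the cube $I\times(I')^{n-1}$.
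\end{proof}

\subsection{A sparse subset of a lattice}

In the zigzag, almost all light points are shielded from the large labels. We now need the opposite: every light point should share a rectangle with a single heavy point, whose label is maximal.

\begin{lemma}\label{lem:lattice}
Let $N\ge1$ be an integer and let $\Theta\ge1$. There is a configuration of height $N$ with $\#\LL\ge\Theta\,\#\HH$ and the following property. For every light point $y$ there is a rectangle $R(y)$ that contains exactly two points of the configuration: the point $y$ in its interior, and a heavy point with label $N$ in the relative interior of a face. If $n\ge3$, the rectangles $R(y)$ are cubes.
\end{lemma}

\begin{proof}
\emph{The lattice.} Let
\[
\Lambda\coloneqq\{(i+j\sqrt2,\,i-j\sqrt2):i,j\in\Z\},\qquad u\coloneqq3+2\sqrt2,\qquad U(x_1,x_2)\coloneqq(ux_1,u^{-1}x_2).
\]
Then $U\Lambda=\Lambda$, and $|z_1z_2|=|i^2-2j^2|\ge1$ for all non-zero $z\in\Lambda$. Thus a rectangle of area less than $1$ contains at most one point of any given translate of $\Lambda$. By subdivision, a rectangle of area at most $\alpha$ contains at most $\alpha+1$ such points.

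Every rectangle is mapped by some power of $U$ to one with side ratio in $[u^{-1},u]$. Hence we can fix $\alpha=\alpha(n)$ so that every rectangle of area $\alpha$ contains more than $2n$ points of $\Lambda$. For the same reason, every $U$-orbit in the set
\[
\Sigma\coloneqq\{z\in\Lambda:|z_1z_2|\le\alpha\}
\]
meets a fixed bounded set. So $\Sigma$ consists of a finite number $\nu$ of orbits. Note that $0\in\Sigma=-\Sigma$.

\emph{The labels.} For an integer $r\ge1$, the sublattice $\Lambda'\coloneqq(U^r-I)\Lambda$ satisfies $U\Lambda'=\Lambda'$ and has index
\[
\kappa=|\det(U^r-I)|=u^r+u^{-r}-2.
\]
Since $U^rz-z\in\Lambda'$ for all $z\in\Lambda$, the set $\Sigma$ meets at most $\nu r$ cosets of $\Lambda'$. Define $G_0\coloneqq\Lambda'$ and $G_{j+1}\coloneqq G_j+\Sigma$. Then $G_N$ is a union of at most $(\nu r)^N$ cosets. We fix $r$ so large that
\begin{equation}\label{eq:index}
\kappa\ge2\Theta(\nu r)^N.
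\end{equation}
Put $c(z)\coloneqq N-\min\{j:z\in G_j\}$ for $z\in G_N$, and $c(z)\coloneqq0$ on the rest of $\Lambda$. Then $c=N$ on $\Lambda'$, and $|c(z)-c(z')|\le1$ whenever $z-z'\in\Sigma$.

\emph{The points.} The open set $V\coloneqq\Lambda'+\{x:|x_1x_2|<1\}$ is invariant under $U$ and under translations by $\Lambda'$. An automorphism of a torus is ergodic if none of its eigenvalues is a root of unity \cite[Corollary 1.10.1]{Walters}. Applying this to $U$ on $\R^2/\Lambda'$, we see that the complement of $V$ is a null set. We can therefore choose $v$ so that $\Lambda+v\subset V$ and $\Lambda\cup(\Lambda+v)$ is in general position, with the two translates disjoint.

Every $y\in\Lambda+v$ now has a \emph{partner} $z\in\Lambda'$ with $|y_1-z_1||y_2-z_2|<1$. Since $\Lambda+v$ consists of finitely many cosets of $\Lambda'$, we can choose the partners so that $|y-z|$ is bounded.

By \eqref{eq:index} there is a point $z_*\in\Lambda\setminus G_N$. As $(\kappa,\kappa)\in\Lambda'$, the points $z_\pm\coloneqq z_*\pm l(\kappa,\kappa)$ lie in $\Lambda\setminus G_N$ for every integer $l\ge1$. Let $\Omega\coloneqq[z_-,z_+]$ and
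\[
\HH\coloneqq(G_N\cap\Omega)\cup\{z_-,z_+\},\qquad\LL\coloneqq\{y\in(\Lambda+v)\cap\Omega:\text{the partner of $y$ is in }\Omega\}.
\]
As $l\to\infty$, the ratio $\#\LL/\#\HH$ tends to $\kappa$ divided by the number of cosets in $G_N$. By \eqref{eq:index}, it exceeds $\Theta$ for large $l$. We fix such an $l$. Condition (C1) is clear.

For (C2), let $R$ contain a heavy point $z$ with $c(z)>0$, so that $z+\Sigma\subset G_N$. If $R\cap\Omega$ has area at least $\alpha$, it contains a rectangle of area $\alpha$ that contains $z$. This rectangle has more than $2n$ lattice points. All of them lie in $(z+\Sigma)\cap\Omega$ and hence are heavy. So in the situation of (C2), the area of $R\cap\Omega$ is less than $\alpha$. Then $R$ contains at most $\alpha+1$ light points, and its labels differ by at most $1$.

\emph{The rectangles.} Let $y\in\LL$ have partner $z$. We enlarge the rectangle with opposite vertices $y$ and $z$ slightly, keeping its vertical side through $z$ on the same line. This gives a rectangle $[a,b]\times I'$ of area less than $1$, with $y$ in its interior and $z$ in the relative interior of a vertical side. It contains no other points of $\Lambda$ or of $\Lambda+v$. If $n=2$, this is $R(y)$.

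If $n\ge3$, we apply $\iota(x)\coloneqq(x_1,x_1,\lambda x_2,\dots,\lambda x_2)$. Here $\lambda$ is so large that $\ell\coloneqq\lambda|I'|>b-a$ for each of the finitely many light points. The cube
\[
R(y)\coloneqq[a,a+\ell]\times[b-\ell,b]\times(\lambda I')^{n-2}
\]
has preimage $[a,b]\times I'$. It contains $\iota(y)$ in its interior and $\iota(z)$ in the relative interior of a face.
\end{proof}

\section{Construction of the measure and the weights}\label{sec:measure}

\subsection{Cells}

Fix $\chi\in C_c^\infty(\R)$ with integral $1$, positive on $(-\frac12,\frac12)$ and zero elsewhere. Given a point $z$ and $h>0$, the \emph{cell} of $z$ is $B_z\coloneqq z+[-\frac h2,\frac h2]^n$. It carries the probability measure $\beta_z$ with density $\prod_ih^{-1}\chi((x_i-z_i)/h)$. For $x\in B_z$ we define
\[
u_i(x)\coloneqq\int_{-\infty}^{(x_i-z_i)/h}\chi,\qquad\tau_z(x)\coloneqq\prod_{i=1}^n2\min\{u_i(x),1-u_i(x)\}\in[0,1].
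\]

\begin{lemma}\label{lem:cell}
Let $R$ be a rectangle with $\beta_z(R)>0$, and let $\bar\tau\coloneqq\max_{R\cap B_z}\tau_z$. Then
\[
\beta_z(R)\le\bar\tau\qquad\text{and}\qquad\int_R(\bar\tau/\tau_z)^{1/2}\,d\beta_z\le2^n\beta_z(R).
\]
If $R$ contains a vertex of $B_z$, then also $\bar\tau\le2^n\beta_z(R)$.
\end{lemma}

\begin{proof}
In the coordinates $u_i$, the measure $\beta_z$ is the Lebesgue measure on $[0,1]^n$, and rectangles remain rectangles. All quantities factor, so it suffices to consider $\tau(u)=2\min\{u,1-u\}$ on an interval $I\subseteq[0,1]$. We have $|I|\le|\{\tau\le\bar\tau\}|=\bar\tau$, and $\bar\tau\le2|I|$ if $I$ contains $0$ or $1$. Since $\tau$ is concave and non-negative, it lies above the two line segments that join its maximum point to the endpoints of $I$ at height zero. Hence $\int_I(\bar\tau/\tau)^{1/2}\le|I|\int_0^1r^{-1/2}\,dr=2|I|$.
\end{proof}

\subsection{The pieces}

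For $k\ge1$ let
\[
N_k\coloneqq2(n+k+3),\qquad t_k\coloneqq e^{-kN_k},\qquad\eta_k\coloneqq t_k^2.
\]
Let $(\HH_k,\LL_k,c)$ be a configuration of height $N_k$ with $\#\LL_k\ge\#\HH_k/\eta_k$. We take it from Lemma \ref{lem:zigzag} for odd $k$ and from Lemma \ref{lem:lattice} for even $k$. We translate it so that the configuration and its associated cubes or rectangles lie in the interior of a cube $D_k\coloneqq[a_k,b_k]^n$, where $k\le a_k<b_k<a_{k+1}$.

Next we choose the side length $h_k$ of the cells. It is so small that the cells of the $k$th configuration lie in $D_k$ and have pairwise disjoint projections on every axis. By a \emph{slab} we mean the part of a heavy cell that lies on one side of a hyperplane orthogonal to an axis and has $\beta_z$-measure exactly $t_k$. Decreasing $h_k$, and moving faces by at most $h_k/2$, we may assume that the following sets are still cubes or rectangles in $D_k$ and have these properties:
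\begin{enumerate}
\item[(T1)] For odd $k$ and $0\le j\le N_k$, the cube $Q_j$ meets the heavy cells exactly in two slabs $S_j\subset B_{z_j}$ and $S_{j+1}\subset B_{z_{j+1}}$. It meets at most two light cells, and it contains $B_{y_j}$ if $j\in\{0,N_k\}$.
\item[(T2)] For odd $k$, the cube $Q(y)$ contains $B_y$ and $B_{y_*}$ and meets no other cells.
\item[(T3)] For even $k$, the set $R(y)$ contains $B_y$ and meets the other cells exactly in one slab of a cell with label $N_k$.
\end{enumerate}
In (T1) we first move the two faces orthogonal to the first axis, and then restore equal side lengths by moving the other faces. The slab $S_j$ is the same for $Q_{j-1}$ and $Q_j$, because $z_j$ lies on the same side of both cubes. In (T3) we translate $R(y)$ orthogonally to the face that contains the heavy point.

Define
\[
\mu_k\coloneqq m_k\Big(\sum_{z\in\HH_k}\beta_z+\eta_k\sum_{y\in\LL_k}\beta_y\Big),
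\]
where the numbers $m_k>0$ are so small that the densities of the $\mu_k$ are summable in the Schwartz class. For $\tau>0$ let
\[
\psi_k(\tau)\coloneqq\frac1k\max\Big\{0,\ \min\Big\{\log\frac1\tau,\ \log\frac\tau{\eta_k}\Big\}\Big\},
\]
and let $\psi_k(0)\coloneqq0$. This function vanishes outside $(\eta_k,1)$, takes its maximum $N_k$ at $t_k$, and is $\frac1k$-Lipschitz as a function of $\log\tau$. We set
\[
f_k\coloneqq\min\{c(z),\psi_k(\tau_z)\}\quad\text{on }B_z,\ z\in\HH_k,
\]
and $f_k\coloneqq0$ elsewhere. The function $f\coloneqq\sum_kf_k$ is continuous and non-negative.

\subsection{The background}

The support $Z_k$ of $f_k$ is a compact subset of the interiors of the heavy cells. So the density of $\mu_k$ is bounded from below in a neighbourhood of $Z_k$. For a rectangle with side lengths $\ell_i$, write $v(R)\coloneqq\prod_i\min\{\ell_i,1\}$. It follows that there is $\varepsilon_k>0$ such that the density of $\mu_k$ is at least $\varepsilon_k$ on $Z_k$, and
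\[
\mu_k(R)\ge\varepsilon_kv(R)\qquad\text{whenever }R\cap Z_k\ne\emptyset.
\]

Let $\Gamma_k\coloneqq\{x:\max_ix_i\ge a_k\}$. We choose a measure $\gamma$ with a strictly positive Schwartz density that, for every $k$, is at most
\[
\min\{\varepsilon_ke^{-kN_k},\,m_k\eta_k\}\,e^{-\pi|x|^2}\qquad\text{on }\Gamma_k.
\]
A locally finite sum of bump functions with small enough positive coefficients will do, since a compact set meets only finitely many $\Gamma_k$. Using $\int_Re^{-\pi|x|^2}dx\le v(R)$, we obtain
\begin{gather}
\gamma(D_k)\le m_k\eta_k,\qquad\gamma\le\mu_k\ \text{ on }Z_k,\label{eq:bg1}\\
e^{kN_k}\gamma(R)\le\mu_k(R)\qquad\text{if }R\subset\Gamma_k\text{ and }R\cap Z_k\ne\emptyset.\label{eq:bg2}
\end{gather}
Our measure is
\[
\mu\coloneqq\gamma+\sum_{k\ge1}\mu_k.
\]

We record two estimates for later use. By \eqref{eq:bg1} and $\#\HH_k\le\eta_k\#\LL_k$,
\begin{equation}\label{eq:total}
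\mu(D_k)\le3m_k\eta_k\,\#\LL_k.
\end{equation}
Next, let $S$ be a slab in a cell $B_z$ with label $N_k$. Since $S$ contains a vertex of the cell, Lemma \ref{lem:cell} gives $t_k\le\bar\tau\le2^nt_k$ for $\bar\tau\coloneqq\max_S\tau_z$. Almost everywhere on $S$ we thus have
\[
f=\psi_k(\tau_z)\ge N_k-|\log(\tau_z/t_k)|\ge N_k-n-2(\bar\tau/\tau_z)^{1/2}.
\]
Using Lemma \ref{lem:cell} once more, together with $f\ge0$, we get
\begin{equation}\label{eq:slab}
\int_Sf\,d\mu\ge m_kt_k(N_k-C).
\end{equation}

\section{Muckenhoupt property of the weights}\label{sec:Ap}

We now show that the oscillation of $f$ has exponential moments of all orders, uniformly over rectangles.

\begin{theorem}\label{thm:exp}
Let $s>0$. For every rectangle $R$ there is $a\in\R$ such that
\[
\fint_Re^{s|f-a|}\,d\mu\le C_s.
\]
If $R=D_k$ for some $k$, we can take $a=0$.
\end{theorem}

The main step is the corresponding estimate for one piece.

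\begin{lemma}\label{lem:piece}
Let $0<s\le k/2$. For every rectangle $R$ there is $a\in[0,N_k]$ such that
\[
\int_Re^{s|f_k-a|}\,d\mu_k\le C_s\,\mu_k(R).
\]
If $R$ contains the lowest or the highest vertex of $D_k$, we can take $a=0$.
\end{lemma}

\begin{proof}
We may assume that $m_k=1$ and $\theta\coloneqq\mu_k(R)>0$. We write $\psi\coloneqq\psi_k$ and $\eta\coloneqq\eta_k$, and consider only the cells of the $k$th configuration. The function $s\psi$ is $\frac12$-Lipschitz in $\log\tau$. In particular,
\begin{equation}\label{eq:psi}
e^{s\psi(\tau)}\le\max\{1,\tau^{-1/2}\}\qquad\text{and}\qquad e^{s\psi(\tau)}\le\max\{1,(\tau/\eta)^{1/2}\}.
\end{equation}
The cells have disjoint projections, and this has two consequences. First, each of the $2n$ hyperplanes that bound $R$ meets at most one cell, so at most $2n$ cells meet $R$ without being contained in it. Second, if $R$ meets two or more cells, then it contains a vertex of every cell that it meets.

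\emph{Case 1: $R$ contains $l\ge1$ heavy cells.} By \eqref{eq:psi} and Lemma \ref{lem:cell}, we have $\int e^{sf_k}\,d\beta_z\le2^n$ for every heavy cell. Since $f_k=0$ on the light cells and $\theta\ge l$,
\[
\int_Re^{sf_k}\,d\mu_k\le2^n(l+2n)+\theta\le C\theta.
\]
So $a=0$ works.

\emph{Case 2: $R$ meets no heavy cell with a positive label.} Then $f_k=0$ on $R$, and again $a=0$ works.

\emph{Case 3: $R$ meets a heavy cell $B_z$ and no other cell.} Take $a\coloneqq\min\{c(z),\psi(\bar\tau)\}$, with $\bar\tau$ as in Lemma \ref{lem:cell}. Then $e^{s|f_k-a|}\le(\bar\tau/\tau_z)^{1/2}$ on $R\cap B_z$, and that lemma gives the claim.

\emph{Case 4: none of the above.} Now $R$ meets at least two cells and at most $2n$ heavy cells, among them a cell $B_{z'}$ with $c(z')>0$. The cells that meet $R$ are exactly those whose centres lie in $R+[-\frac{h_k}2,\frac{h_k}2]^n$. Applying (C2) to this rectangle, we see that $R$ meets at most $K$ light cells and that the labels it meets differ by at most $K$. We take
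\[
a\coloneqq\min\{c(z'),\psi(\theta)\}.
\]

Let $B_z$ be a heavy cell with $\theta_z\coloneqq\beta_z(R)>0$. Since $R$ contains a vertex of $B_z$, Lemma \ref{lem:cell} gives $\tau_z\le2^n\theta_z\le2^n\theta$ on $R\cap B_z$. Hence $|\log(\theta/\tau_z)|\le\log(\theta/\tau_z)+2\log2^n$ there, and so
\[
e^{s|f_k-a|}\le e^{sK}2^n(\theta/\tau_z)^{1/2}.
\]
The same lemma gives $\int_R\tau_z^{-1/2}\,d\beta_z\le2^n\theta_z\bar\tau^{-1/2}\le2^n\theta^{1/2}$. Thus the heavy cells contribute at most $2n\cdot4^ne^{sK}\theta$ to the integral.

The light cells have total mass $\lambda\le\min\{\theta,K\eta\}\le(K\theta\eta)^{1/2}$ in $R$, and $f_k=0$ on them. By \eqref{eq:psi}, they contribute
\[
\lambda e^{sa}\le\lambda+\lambda(\theta/\eta)^{1/2}\le(1+K^{1/2})\theta.
\]
This completes Case 4.

Finally, suppose that $R$ contains the lowest vertex of $D_k$. If $R$ meets a cell other than $B_{z_-}$, then it contains $B_{z_-}$ by (C1), and we are in Case 1. Otherwise we are in Case 2, because $c(z_-)=0$. In both cases $a=0$. The highest vertex is handled in the same way with $z_+$.
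\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:exp}]
The function $F\coloneqq\sum_{k\ge2s}f_k$ differs from $f$ by a function that is bounded by $C_s$, so it suffices to consider $F$. Let $\mathcal K$ be the set of indices $k\ge2s$ with $R\cap Z_k\ne\emptyset$.

Suppose first that for every $k\in\mathcal K$ the rectangle $R$ contains the lowest or the highest vertex of $D_k$. This includes the case where $R$ is one of the cubes $D_k$. By \eqref{eq:bg1} and Lemma \ref{lem:piece},
\[
\int_Re^{sF}\,d\mu\le\mu(R)+2\sum_{k\in\mathcal K}\int_{R\cap Z_k}e^{sf_k}\,d\mu_k\le C_s\,\mu(R).
\]

Otherwise, there is $k\in\mathcal K$ such that $R$ contains neither of these vertices of $D_k$. The cubes $D_l$ are ordered along the diagonal, so $R$ meets no $D_l$ with $l\ne k$. Hence $F=f_k$ and $\mu=\mu_k+\gamma$ on $R$. Moreover, $R$ meets $D_k$ but misses its lowest vertex, so some projection of $R$ lies to the right of $a_k$. That is, $R\subset\Gamma_k$. Take $a$ from Lemma \ref{lem:piece}. Since $|f_k-a|\le N_k$, the estimate \eqref{eq:bg2} gives
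\[
\int_Re^{s|F-a|}\,d\mu\le C_s\,\mu_k(R)+e^{sN_k}\gamma(R)\le(C_s+1)\mu(R).\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main} a)]
Let $w=e^{sf}$ with $s\ne0$, and apply Theorem \ref{thm:exp} with $|s|\max\{1,p'-1\}$ in place of $s$. Up to constants that do not depend on $R$, the average $w_R$ is at most $e^{sa}$ and $((w^{1-p'})_R)^{p-1}$ is at most $e^{-sa}$.
\end{proof}

\section{Failure of factorization and extrapolation}\label{sec:fact}

In this section $k$ is odd, and we drop it from $N$, $t$, $\eta$, $m$ and $D$. We write
\[
Y_0\coloneqq B_{y_0},\qquad Y_N\coloneqq B_{y_N},\qquad Y\coloneqq B_{y_*},\qquad E_i\coloneqq B_{e_i},\qquad E\coloneqq\bigcup_{i=1}^JE_i.
\]
By \eqref{eq:bg1}, a slab has measure between $mt$ and $2mt$, and a light cell has measure between $m\eta$ and $2m\eta$. From (T1), (T2), \eqref{eq:total} and $\#\LL_k=J+3\le2J$ we also get
\begin{equation}\label{eq:masses}
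\mu(Q_j)\le5mt,\qquad\mu(Q(y))\le3m\eta,\qquad\mu(D)\le6\mu(E).
\end{equation}

\subsection{Failure of factorization}

A $\BMO$ function can change by a multiple of $N$ between $S_0$ and $S_N$, but the light cells prevent a $\BLO$ function from doing so.

\begin{lemma}\label{lem:rigid}
We have $|b_{S_N}-b_{S_0}|\le10N\|b\|_{\BMO}$ and $|g_{S_N}-g_{S_0}|\le17\|g\|_{\BLO}$.
\end{lemma}

\begin{proof}
Both $S_j$ and $S_{j+1}$ occupy at least one fifth of the measure of $Q_j$. By \eqref{eq:compare}, $|b_{S_j}-b_{S_{j+1}}|\le10\|b\|_{\BMO}$, and the first claim follows by summation.

Let $j,j'\in\{0,N\}$. We apply \eqref{eq:compare} and \eqref{eq:masses} in the cubes $Q_j$, $Q(y_j)$, $Q(e_i)$ and $D$, in this order:
\begin{align*}
g_{S_j}&\le g_{Y_j}+5\|g\|_{\BLO},&g_{Y_j}&\le g_Y+3\|g\|_{\BLO},\\
g_Y&\le g_{E_i}+3\|g\|_{\BLO},&g_E&\le g_{S_{j'}}+6\|g\|_{\BLO}.
\end{align*}
The third estimate holds for every $i$, and so it holds with $E$ in place of $E_i$. Adding the four estimates gives $g_{S_j}\le g_{S_{j'}}+17\|g\|_{\BLO}$.
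\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main} b)]
Let $b\coloneqq f-(g_1-g_2)$. We have $f=0$ on $S_0$, and $f_{S_N}\ge(N-C)/2$ by \eqref{eq:slab}. Lemma \ref{lem:rigid} gives
\[
\frac{N-C}2\le17\big(\|g_1\|_{\BLO}+\|g_2\|_{\BLO}\big)+10N\|b\|_{\BMO}.
\]
It remains to divide by $N$ and let $k\to\infty$.
\end{proof}

\begin{corollary}\label{cor:fact}
The following statements hold for $\mu$, both over cubes and over rectangles.
\begin{enumerate}
\item[i)] For all $1<p<\infty$ and $\varepsilon>0$ there is a weight with $A_p$ constant at most $1+\varepsilon$ that is not of the form $w_1w_2^{1-p}$ with $w_1,w_2\in A_1$.
\item[ii)] The set $\BLO-\BLO$ is not dense in $\BMO$.
\item[iii)] The function $f$ has positive $\BMO$ distance from $L^\infty$, although $\inf\{\varepsilon>0:e^{f/\varepsilon}\in A_2\}=0$. Thus the Garnett--Jones comparison between these two quantities fails.
\end{enumerate}
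\end{corollary}

\begin{proof}
By Theorem \ref{thm:main} a) and \eqref{eq:jensen}, we have $[e^{sf}]^*_{A_p}\le1+\varepsilon$ for small $s>0$. If $e^{sf}=w_1w_2^{1-p}$ with $w_1,w_2\in A_1(\mu)$, then
\[
f=\tfrac1s\log w_1-\tfrac{p-1}s\log w_2\in\BLO-\BLO,
\]
which contradicts Theorem \ref{thm:main} b). By Theorem \ref{thm:exp}, $f$ has bounded mean oscillation over rectangles, so ii) and iii) also follow from parts a) and b). Passing from cubes to rectangles only shrinks $A_1$ and $\BLO$ and increases the $\BMO$ seminorm, so the claims hold for both families.
\end{proof}

\subsection{Failure of extrapolation}

Every $A_q$ weight has comparable averages on $Y$ and $E$, although the measures of these sets are far from comparable. We use this to single out the exponent $q$.

\begin{proof}[Proof of Theorem \ref{thm:main} c)]
Let $\mathcal P$ be the collection of the ordered pairs $(Y,E)$ and $(E,Y)$ from all odd $k$. Define
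\[
T\varphi\coloneqq\sum_{(X,X')\in\mathcal P}\Big(\frac{\mu(X)}{\mu(X')}\Big)^{1/q}\varphi_X1_{X'}.
\]
Let $w\in A_q(\mu)$ and $\sigma\coloneqq w^{1-q'}$. Both $Y$ and $E_i$ occupy at least one third of the measure of $Q(e_i)$. Therefore
\[
w_{E_i}(\sigma_Y)^{q-1}\le3^q[w]_{A_q}\qquad\text{and}\qquad w_Y(\sigma_{E_i})^{q-1}\le3^q[w]_{A_q}.
\]
These are bounds for $w_{E_i}$ and $\sigma_{E_i}$ that do not depend on $i$, so they hold with $E$ in place of $E_i$. By H\"older's inequality, for $(X,X')\in\mathcal P$,
\[
\int_{X'}|T\varphi|^qw\,d\mu=\mu(X)\,w_{X'}|\varphi_X|^q\le w_{X'}(\sigma_X)^{q-1}\int_X|\varphi|^qw\,d\mu\le3^q[w]_{A_q}\int_X|\varphi|^qw\,d\mu.
\]
The sets $X$ are pairwise disjoint, and so are the sets $X'$. Summing over $\mathcal P$ gives the weighted bound.

On the other hand,
\[
\frac{\|T1_X\|_{L^p(\mu)}}{\|1_X\|_{L^p(\mu)}}=\Big(\frac{\mu(X)}{\mu(X')}\Big)^{1/q-1/p}.
\]
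Since $\mu(E)/\mu(Y)\ge J/2\to\infty$ as $k\to\infty$, and both orders occur in $\mathcal P$, these ratios are unbounded for every $p\ne q$.
\end{proof}

As $[w]_{A_q}\le[w]^*_{A_q}$, the same operator shows that extrapolation fails for the strong classes.

\section{Failure of the Fujii--Wilson condition}\label{sec:FW}

For the last part of the main theorem we use the lattice configurations.

\begin{proof}[Proof of Theorem \ref{thm:main} d)]
Let $w\coloneqq e^{sf}$, let $k$ be even and let $y\in\LL_k$. By (T3) and \eqref{eq:bg1}, we have $\mu(R(y))\le3m_kt_k$. Jensen's inequality and \eqref{eq:slab} then give
\[
w_{R(y)}\ge\exp(sf_{R(y)})\ge e^{s(N_k-C)/3}.
\]
Since $B_y\subset R(y)\subset D_k$, the function $M^*(1_{D_k}w)$ is at least this large on every light cell. By \eqref{eq:total}, the light cells carry at least one third of the measure of $D_k$. Also, $w(D_k)\le C_s\,\mu(D_k)$ by Theorem \ref{thm:exp}. Hence
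\[
\frac1{w(D_k)}\int_{D_k}M^*(1_{D_k}w)\,d\mu\ge\frac{e^{s(N_k-C)/3}}{3C_s}\longrightarrow\infty.
\]
If $n\ge3$, the sets $R(y)$ are cubes, and the same estimate holds with $M$ in place of $M^*$.
\end{proof}

Together with part a) and \eqref{eq:jensen}, this answers question 3.

\begin{corollary}
Let $n\ge2$, $1<p<\infty$ and $\varepsilon>0$. There is a weight with
\[
[w]^*_{\exp}\le[w]^*_{A_p}\le1+\varepsilon\qquad\text{and}\qquad[w]^*_{\FW}=\infty.
\]
Thus neither the inequality $[w]^*_{\FW}\le c_n[w]^*_{\exp}$ from \cite{LPR} nor any non-linear version of it holds for general measures.
\end{corollary}

\begin{remark}
Part d) does not cover squares in the plane, and we do not know whether $[w]_{\FW}$ is finite for every $A_p$ weight in that case. The linear bound $[w]_{\FW}\le c_n[w]_{\exp}$ does fail there too. Given $\lambda>1$, take a large odd $k$, and let $w\coloneqq\lambda$ on the cell $Y$ of Section \ref{sec:fact} and $w\coloneqq1$ elsewhere. Then
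\[
[w]_{\exp}\le\sup_{0\le\theta\le1}(1+\theta\lambda)\lambda^{-\theta}\le1+\frac\lambda{\log\lambda}.
\]
The cubes $Q(e_i)$ show that $M(1_Dw)\ge\lambda/3$ on $E$, and $w(D)\le2\mu(D)$ when $k$ is large. By \eqref{eq:masses}, $[w]_{\FW}\ge\lambda/36$.
\end{remark}

\begin{thebibliography}{99}

\bibitem{AHT} T. C. Anderson, T. Hyt\"onen and O. Tapiola, \emph{Weak $A_\infty$ weights and weak reverse H\"older property in a space of homogeneous type}, J. Geom. Anal. 27 (2017), 95--119.

\bibitem{CR} R. R. Coifman and R. Rochberg, \emph{Another characterization of BMO}, Proc. Amer. Math. Soc. 79 (1980), 249--254.

\bibitem{CMP} D. Cruz-Uribe, J. M. Martell and C. P\'erez, \emph{Weights, extrapolation and the theory of Rubio de Francia}, Birkh\"auser, 2011.

\bibitem{DMO} J. Duoandikoetxea, F. J. Mart\'in-Reyes and S. Ombrosi, \emph{On the $A_\infty$ conditions for general bases}, Math. Z. 282 (2016), 955--972.

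\bibitem{Fujii} N. Fujii, \emph{Weighted bounded mean oscillation and singular integrals}, Math. Japon. 22 (1977/78), 529--534.

\bibitem{GJ} J. B. Garnett and P. W. Jones, \emph{The distance in BMO to $L^\infty$}, Ann. of Math. 108 (1978), 373--393.

\bibitem{Jawerth} B. Jawerth, \emph{Weighted inequalities for maximal operators: linearization, localization and factorization}, Amer. J. Math. 108 (1986), 361--414.

\bibitem{Jones} P. W. Jones, \emph{Factorization of $A_p$ weights}, Ann. of Math. 111 (1980), 511--530.

\bibitem{Kosz} D. Kosz, \emph{$A_\infty$ condition for general bases revisited: complete classification of definitions}, arXiv:2105.14852.

\bibitem{LPR} T. Luque, C. P\'erez and E. Rela, \emph{Reverse H\"older property for strong weights and general measures}, J. Geom. Anal. 27 (2017), 162--182; arXiv:1512.01112.

\bibitem{MMNO} J. Mateu, P. Mattila, A. Nicolau and J. Orobitg, \emph{BMO for nondoubling measures}, Duke Math. J. 102 (2000), 533--565.

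\bibitem{OP} J. Orobitg and C. P\'erez, \emph{$A_p$ weights for nondoubling measures in $\R^n$ and applications}, Trans. Amer. Math. Soc. 354 (2002), 2013--2033.

\bibitem{RdF} J. L. Rubio de Francia, \emph{Factorization theory and $A_p$ weights}, Amer. J. Math. 106 (1984), 533--547.

\bibitem{Sjogren} P. Sj\"ogren, \emph{A remark on the maximal function for measures in $\R^n$}, Amer. J. Math. 105 (1983), 1231--1233.

\bibitem{Tolsa} X. Tolsa, \emph{Weighted norm inequalities for Calder\'on--Zygmund operators without doubling conditions}, Publ. Mat. 51 (2007), 397--456.

\bibitem{Walters} P. Walters, \emph{An introduction to ergodic theory}, Springer, 1982.

\bibitem{Wilson} J. M. Wilson, \emph{Weighted inequalities for the dyadic square function without dyadic $A_\infty$}, Duke Math. J. 55 (1987), 19--50.

\end{thebibliography}

\end{document}
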